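\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Word-length quantum metrics]{Word-Length Quantum Metrics \\ and Exact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87; Secondary 20F65, 58B34}

\begin{abstract}
The word-length function of a finitely generated group defines, by a
construction of Connes, a metric on the state space of the reduced group
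$C^*$-algebra. Rieffel asked when this metric has finite diameter, and
when it gives the weak-$*$ topology. We study both questions up to an
enlargement of the group. There is one nilpotent group $N$ such that, for
every finitely generated group $H$, some word-length on $H\times N$ gives
finite diameter. Every finitely generated exact group is a retract, with
metabelian kernel, of a group having a word-length which gives the
weak-$*$ topology. This holds for all $2$-cocycles and with matrix
coefficients, and in that form it characterizes exactness. We also show
that Rieffel's two questions can have different answers.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A finitely generated group has both an ordinary geometry and a
non-commutative one. Its Cayley graph is a metric space, while its reduced
$C^*$-algebra plays the role of a compact space dual to the group.
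Connes \cite{C} observed that the first induces a metric on the second.

Let $G$ be a group with a finite symmetric generating set, and let $\ell$
be the corresponding word-length function. Let $c$ be a normalized
circle-valued $2$-cocycle on $G$. A finitely supported function
$f\in C_c(G)$ acts on $\ell^2(G)$ by twisted left convolution $\pi_f$, and
these operators are dense in $C_r^*(G,c)$. If $D_\ell$ is the operator of
multiplication by $\ell$, we put $L_\ell(f)=\|[D_\ell,\pi_f]\|$. Connes'
distance between two states $\mu$ and $\nu$ is
\[
\sup\{|\mu(\pi_f)-\nu(\pi_f)| : f\in C_c(G),\ L_\ell(f)\le 1\}.
\]
When this distance gives the weak-$*$ topology, $L_\ell$ is called a
\emph{Lip-norm}, and one has a compact quantum metric space. In Questions
2.6 and 2.7 of \cite{R}, Rieffel asked for which groups the state space
has finite diameter, and for which groups $L_\ell$ is a Lip-norm.

Rieffel proved that $L_\ell$ is a Lip-norm for $\Z^d$. For the trivial
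cocycle, Ozawa and Rieffel \cite{OR} proved this for hyperbolic groups,
and Christ and Rieffel \cite{CR} for groups of polynomial growth. Austad
and Kyed \cite{AK} have recently shown that the property survives taking
the product with a finite, finitely generated Abelian, or infinite
dihedral group. In the other direction, Klisse \cite{Kl} has found that it
fails for a word-length on $(\Z/2\Z)\wr F_2$. The positive examples
obtained from these results all have the rapid decay property. Thus none
of them contains $SL_3(\Z)$, or an amenable group of exponential growth,
and one might expect that the two properties severely restrict the
subgroups of $G$.

Our purpose is to show that finite diameter places no restriction on
finitely generated subgroups, and that the Lip-norm property excludes no
exact one. We will in fact obtain a stronger property, with matrix
coefficients, for which we use the term \emph{completely metric}
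(Definition~\ref{def:cm}).

\begin{mtheorem}\label{main}
There is a finitely generated torsion-free group $N$, nilpotent and
metabelian, such that {\rm a)} and {\rm b)} hold for every finitely
generated group $H$.
\begin{itemize}
\item[{\rm a)}] The group $H\times N$ has a finite generating set whose
word-length gives the state space of $C_r^*(H\times N,c)$ finite diameter,
for every $2$-cocycle $c$.
\item[{\rm b)}] There is a vector space $B$ over $\F_2$, with an action of
$H\times\Z^2$, and there is a finite generating set for
\[
G=(B\rtimes(H\times\Z^2))\times N,
\]
whose word-length $\ell$ is completely metric if and only if $H$ is exact.
In particular, if $H$ is exact then $L_\ell$ is a Lip-norm on
$C_r^*(G,c)$ for every $2$-cocycle $c$.
\end{itemize}
In contrast:
\begin{itemize}
\item[{\rm c)}] If $H=(\Z/2\Z)\wr\Z^2$ and $K$ is any finitely generated
group, then no word-length on $H\times K$ gives a Lip-norm on
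$C_r^*(H\times K)$.
\end{itemize}
\end{mtheorem}

In part b) the group $H$ is a retract of $G$, and the kernel is
metabelian. So $H$ is undistorted in $G$, and $G$ is amenable or solvable
if $H$ is. The exact groups include all amenable groups, all linear groups
\cite{GHW} and all mapping class groups \cite{Ha}. We will see that a
group with a completely metric word-length must be exact. Hence \emph{a
finitely generated group is exact if and only if it embeds in a group with
a completely metric word-length.} Parts a) and c) together give a
metabelian group for which the answer to Rieffel's first question is
affirmative and the answer to his second is negative. Part c) also shows
that a direct product would not suffice in part b).

We emphasize that we enlarge the group and choose the generators. The
theorem does not decide whether, say, a cocompact lattice of higher rank
is itself a compact quantum metric space for a word-length.

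The proof starts from the fact that all right translates of $\ell$ give
the same seminorm. Their limits form the metric boundary of \cite{R},
where a few boundary points with finite orbits were enough to treat
$\Z^d$. We instead arrange for the translates to be extremely plentiful.
We construct a word-length on $\G\times N$, for any finitely generated
$\G$, in which an element of $N$ acts as a program: it dictates a finite
list of words in $\G$, one of which must be spelled by any geodesic
leading to it. This gives part a). A path which is only nearly geodesic
can make a few spelling errors. To obtain part b) we place $H$ in a group
$\G$ whose elements have spellings in which such errors can be detected.

Several ingredients come from elsewhere. Expressing polynomial equations
inside nilpotent groups is familiar from undecidability proofs (see
\cite{KLZ}), and our coding of finite sequences is G\"odel's. When $H$ is
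trivial, $B\rtimes\Z^2$ is the characteristic $2$ version of Baumslag's
group \cite{Ba}. The use of exactness to pass from estimates on separated
sets to approximation in norm follows \v{S}pakula and Zhang \cite{SZ}. Our
treatment of the factor $N$ rests on the theorem of Christ and Rieffel,
and adapts arguments of Kaad \cite{Ka} and of Austad and Kyed \cite{AK}.

Section~1 contains notation and the elementary estimates which we use. In
Section~2 we construct $N$, and in Section~3 we prove part a). Section~4
concerns the group $B\rtimes(H\times\Z^2)$, and in Section~5 we prove part
b). In Section~6 we prove part c) and indicate what remains open.

\section{Estimates from commutators}

Let $\cK$ be a finite-dimensional Hilbert space. None of our constants or
choices will depend on $\cK$ or on the cocycle. By an \emph{operator over}
a set $V$ we mean a bounded operator $X$ on $\ell^2(V)\otimes\cK$. Its
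matrix entries are denoted by $X(x,z)$, and $1_Y$ is the projection
corresponding to $Y\subseteq V$. For a real function $\psi$ on $V$ we let
$[\psi,X]$ be the matrix with entries $(\psi(x)-\psi(z))X(x,z)$. Its norm,
possibly infinite, is the supremum of the norms of its finite
compressions.

From now on the finitely supported function $f$ on $G$ may take values in
the operators on $\cK$. Then $\pi_f$ is the operator over $G$ with entries
$f(xz^{-1})c(xz^{-1},z)$, and $L_\ell(f)=\|[\ell,\pi_f]\|$. For $p\in G$
the unitary $\delta_x\mapsto c(x,p)\delta_{xp}$ commutes with $\pi_f$, by
the cocycle identity. Consequently
\begin{equation}\label{eq:right}
\|[\psi(\,\cdot\,p),\pi_f]\|=\|[\psi,\pi_f]\|
\end{equation}
for every real function $\psi$ on $G$.

We will extract information from commutators by means of the next two
lemmas.

\begin{lemma}\label{lem:sep}
Suppose that $\psi=a$ on $Y$ and $\psi\ge a+M$ on $Z$, where $M>0$. Then
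$\|1_ZX1_Y\|\le M^{-1}\|[\psi,X]\|$.
\end{lemma}

\begin{proof}
We have $1_Z[\psi,X]1_Y=(\psi-a)1_ZX1_Y$.
\end{proof}

For example, on taking $Y=\{e\}$ and $Z=\{x\}$ we find that
\begin{equation}\label{eq:coef}
\|f(x)\|\le L_\ell(f)\qquad\text{for } x\ne e.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $P$ be the disjoint union of sets $P_1,\dots,P_n$. Suppose that
$\|1_{P\setminus Y}X1_Y\|\le\eta$ whenever $Y$ is a union of some of the
$P_i$'s. Then
\[
\|1_PX1_P\|\le 4\eta+\max_i\|1_{P_i}X1_{P_i}\|.
\]
\end{lemma}

\begin{proof}
The average of $4\cdot1_{P\setminus Y}X1_Y$ over the $2^n$ choices of $Y$
is $1_PX1_P-\sum_i 1_{P_i}X1_{P_i}$.
\end{proof}

By a \emph{local kernel} on $G$ we mean a positive definite function
$\kappa$ on $G\times G$, equal to $1$ on the diagonal, which vanishes
unless $xz^{-1}$ lies in a certain finite set. Entrywise multiplication,
$X\mapsto\kappa\circ X$, is then unital and completely positive, and it
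commutes with every $[\psi,\,\cdot\,]$.

We need the following facts about exactness; see theorem 5.1.6 and the
rest of section 5.1 of \cite{BO}. A group $G$ is exact if and only if for
each finite $E\subseteq G$ and each $\e>0$ there is a local kernel with
$|1-\kappa(x,z)|\le\e$ whenever $xz^{-1}\in E$. It is equivalent to ask
for a finite set $F$ and probability measures $m_x$ supported on $Fx$ such
that $\|m_x-m_z\|_1\le\e$ whenever $xz^{-1}\in E$. Amenable groups are
exact, and exactness passes to subgroups and to extensions.

\begin{definition}\label{def:cm}
A word-length $\ell$ on $G$ is \emph{completely metric} if for every
$\e>0$ there is a local kernel $\kappa$ such that
\[
\|\pi_f-\kappa\circ\pi_f\|\le\e L_\ell(f)
\]
for all $\cK$, all cocycles $c$ and all $f$.
\end{definition}

\begin{proposition}\label{prop:cm}
If $\ell$ is completely metric, then $L_\ell$ is a Lip-norm on
$C_r^*(G,c)$ for every $c$, and $G$ is exact.
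\end{proposition}

\begin{proof}
By proposition 1.3 of \cite{OR}, $L_\ell$ is a Lip-norm exactly if
\begin{equation}\label{eq:ball}
\{\pi_f: f\in C_c(G),\ f(e)=0,\ L_\ell(f)\le1\}
\end{equation}
is totally bounded. By \eqref{eq:coef}, a local kernel carries this set
into a bounded subset of a finite-dimensional space. For a suitable kernel
it moves each element by at most $\e$, so the set is totally bounded. Next
take $f=\delta_y$. Since $L_\ell(\delta_y)\le\ell(y)$, we obtain
$|1-\kappa(yz,z)|\le\e\ell(y)$ for all $y$ and $z$. Thus $G$ is exact.
\end{proof}

For the trivial cocycle, Definition~\ref{def:cm} and \eqref{eq:coef} also
give a matrix compact quantum metric space in the sense of Kaad \cite{Ka}.
This is strictly stronger than having a Lip-norm, since it fails for the
standard word-length on $F_2$ (theorem A of \cite{AK}).

\section{A programmable nilpotent group}

Let $\G$ be any finitely generated group, and let
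$\Sigma=\{s_1,\dots,s_r\}$ be a symmetric generating set containing $e$. A
\emph{word} is a finite sequence $w$ of elements of $\Sigma$, and its
\emph{value} $\bar w$ is their product.

We first describe $N$, which will not depend on $\G$. Let $\cP$ be the
group of integer polynomials of degree at most $4$ in four variables
$(\tau,i,a,q)$, and let $\cP^*=\mathrm{Hom}(\cP,\Z)$. We extend elements
of $\cP^*$ linearly to real polynomials. The group $\Z^4$ acts on $\cP^*$
by $(v\cdot\beta)(\Phi)=\beta(\Phi(\,\cdot+v))$. Thus
$v\cdot\delta_0=\delta_v$, where $\delta_v$ is evaluation at $v$. Let
$\cP'$ be the group of integer polynomials of degree at most $2$ in one
variable $\mu$, with the similar action of $\Z$ on its dual. Set
\[
N_1=\cP^*\rtimes\Z^4,\qquad N_2=(\cP'^*\oplus\cP'^*)\rtimes\Z,
\]
\[
N_0=N_1\times N_2\times\Z^2,\qquad N=N_0\times\Z.
\]
We call the two coordinates of $\Z^2$ here $\sigma$ and $\theta$, and we
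let $\zeta$ generate the last factor of $N$. Clearly $N$ is finitely
generated, torsion-free and metabelian. It is nilpotent because taking a
difference lowers the degree of a polynomial.

A product in $N_1$ should be pictured as a walk in $\Z^4$. When the factor
$(\beta,v)$ is read at position $u$, it adds $u\cdot\beta$ to a running
total and then moves the position to $u+v$. So the factors with
$\beta=\delta_0$ record the low-order moments of the positions at which
they are read. The group $N_2$ has one position, $\mu$, and two such
records.

We now define the \emph{machine letters} in $\G\times N_0$. Each has
$\theta=1$, and its other components are as follows.
\[
\begin{array}{l|c|c|c|c}
 & \G & N_1 & N_2 & \sigma\\ \hline
\text{tick} & e & (\delta_0,(1,0,0,0)) & e & 0\\
\text{shift} & e & (0,(0,0,0,\pm1)) & e & 0\\
\text{silent step},\ 0\le d\le r & e & (0,(0,1,d,0)) & (\delta_0,0,0) & 0\\
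\text{active step},\ 1\le d\le r & s_d & (0,(0,1,d,0)) & (0,\delta_0,0) & 0\\
\text{switch} & e & (0,(0,1,0,0)) & (0,0,\pm1) & 1
\end{array}
\]
We call $d$ the \emph{digit} of the step, and we regard a switch as a step
with digit $0$. Let $S$ consist of the machine letters, a finite
generating set for the kernel of $\theta$ in $N_0$, the elements $s\zeta$
for $s\in\Sigma$, and the inverses of all of these. Then $S$ generates
$G=\G\times N$, and we let $\ell$ be its word-length. The elements of $S$
which are not machine letters will be called \emph{foreign}. They have
$\theta\le0$, and their $\G$-components lie in $\Sigma$.

\begin{theorem}\label{th:prog}
There is a positive integer $C$, depending only on $S$, with the following
property. For every non-empty finite set $\cW$ of words and every integer
$M\ge0$ there are $p\in N$ and an integer $\Theta$ such that:
\begin{itemize}
\item[{\rm a)}] $\ell(\bar wp)=\Theta$ for every $w\in\cW$.
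\item[{\rm b)}] If $x\in\G$ and $\ell(xp)\le\Theta+M$, then $x$ is the
value of a word obtained from some $w\in\cW$ by inserting at most $CM$
letters.
\end{itemize}
\end{theorem}

\begin{proof}
We write $O(M)$ for a quantity whose absolute value is at most $M$ times a
constant depending only on $S$. In particular it is $0$ when $M=0$. By
appending copies of $e$ we can assume that the words $w_1,\dots,w_J$ of
$\cW$ all have the same length $m\ge C_0(M+1)$, where $C_0\ge1$ is a large
constant depending only on $S$.

\emph{The choice of $p$.} Replace each letter $s_d$ by its digit $d$, and
form the ``tape''
\[
d_1d_2\cdots d_n=0^m\,w_1\,0^m\,w_2\,0^m\cdots w_J\,0^m .
\]
For $0\le i\le n$ put $a_i=d_1+\dots+d_i$. Let $A>2a_n$ be a multiple of
$n!$. The numbers $1+(i+1)A$ for $0\le i\le n$ are pairwise coprime. So by
the Chinese remainder theorem there are integers $P$ and $q_i$ with
\[
P=a_i+q_i(1+(i+1)A)\qquad(0\le i\le n).
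\]
Put $v_i=(i,a_i,q_i)$. Let $\Lambda$ be a large integer, to be chosen
last.

For each $j$ we form a sequence of machine letters. It shifts $q$ to $q_0$
and makes $\Lambda$ ticks. Then, for $i=1,\dots,n$ in turn, it makes a
step with digit $d_i$, shifts $q$ directly to $q_i$, and makes $\Lambda$
ticks. The $m$ steps just before the block $w_j$ are switches raising
$\mu$, the steps of $w_j$ are active, the next $m$ steps are switches
lowering $\mu$, and all other steps are silent.

The length $\Theta$ of this sequence and its $N_1$-component do not depend
on $j$. Its $N_2$-component is $((n-3m)\delta_0,m\delta_m,0)$, and it has
$\sigma=2m$ and $\theta=\Theta$. So its product is $\bar w_jp$ for an
element $p\in N_0$ independent of $j$. Since $\theta\le1$ on $S$, part a)
follows. Note that $\Theta-(n+1)\Lambda$ does not depend on $\Lambda$.

Now consider any sequence of at most $\Theta+M$ elements of $S$ whose
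product is $xp$. By looking at $\theta$ we see that at least $\Theta$ of
them are machine letters, and so at most $M$ are foreign.

\emph{The sequence passes through $v_0,\dots,v_n$.} In this part of the
proof ``bounded'' means bounded independently of $\Lambda$ and of the
sequence. By looking at $\tau$ we see that there are $(n+1)\Lambda+O(M)$
ticks. Hence the number of other letters is bounded, and so the position
$(i,a,q)$ stays bounded. Number the ticks $k=0,1,\dots$. The $k$-th is
read at $\tau=k+O(M)$ and at some value $v(k)=(i(k),a(k),q(k))$ of the
other coordinates.

Fix a real polynomial $\Phi(y,v)$ of degree at most $4$, and apply the
$\cP^*$-component of $p$ to $\Phi(\tau/\Lambda,v)$. A foreign letter
contributes a bounded amount, because the relevant translate of this
polynomial has bounded coefficients. Replacing $\tau$ by $k$ changes the
contribution of a tick by a bounded multiple of $1/\Lambda$. On comparing
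with the sequences which defined $p$, we find that
\begin{equation}\label{eq:mom}
\sum_k\Big(\Phi(k/\Lambda,v(k))-\Phi(k/\Lambda,v_{\lfloor k/\Lambda\rfloor})\Big)
\quad\text{is bounded},
\end{equation}
where the sum is over the ticks with $k<(n+1)\Lambda$.

We use this three times. First take $\Phi=(i+\frac12-y)^2$. As a function
of the integer $i$ it is smallest at $\lfloor y\rfloor$, and every other
value is larger by at least $2\,\mathrm{dist}(y,\Z)$. Only a bounded
multiple of $\sqrt\Lambda$ of the numbers $k/\Lambda$ are within
$\Lambda^{-1/2}$ of $\Z$. Hence $i(k)=\lfloor k/\Lambda\rfloor$ with at
most a bounded multiple of $\sqrt\Lambda$ exceptions.

Next take $\Phi=(a+q(1+(i+1)A)-P)^2$. It vanishes at every $v_i$, and so
it vanishes at $v(k)$ with boundedly many exceptions. For a $k$ which is
not an exception of either kind, and for $i=\lfloor k/\Lambda\rfloor$, we
have $a(k)\equiv a_i$ modulo $1+(i+1)A$. This modulus exceeds $2a_i$, so
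either $v(k)=v_i$ or $a(k)^2\ge a_i^2+1$.

Finally take $\Phi=a^2$. We conclude that
$v(k)=v_{\lfloor k/\Lambda\rfloor}$ with at most a bounded multiple of
$\sqrt\Lambda$ exceptions. Thus we can fix $\Lambda$ so large that every
sequence under consideration contains ticks read at $v_0,v_1,\dots,v_n$,
in this order.

These $n+1$ ticks cut the sequence into stretches. If the stretch from
$v_{i-1}$ to $v_i$ has no foreign letter, then it contains exactly one
step, and that step has digit $d_i$. We call it the \emph{regular} step at
place $i$ of the tape. The initial and final stretches contain no steps
unless they contain foreign letters. A stretch with $b\ge1$ foreign
letters contains $O(b)$ steps, as we see from the coordinate $i$. So all
but $O(M)$ steps are regular, and all but $M$ places have a regular step.

\emph{Exactly one block is active.} By looking at $\sigma$ we see that
there are $2m+O(M)$ switches. Hence $|\mu|/m$ never exceeds a constant
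depending only on $S$. Apply the first record of $N_2$ to $(\mu/m)^2$, and
the second record to $(\mu/m-1)^2$ and to $1$. For $p$ the results are
$0$, $0$ and $m$, while the foreign letters contribute $O(M)$. Therefore
the number of active steps is $m+O(M)$. Furthermore, all but $O(M)$ silent
steps are read at $\mu<m/3$, and all but $O(M)$ active steps are read at
$\mu>2m/3$.

Call a regular step in one of the blocks $w_j$ \emph{good} if it obeys the
appropriate one of these two inequalities. All but $O(M)$ places in the
union of the blocks $w_j$ have a good step. Since active steps have
non-zero digits, all but $O(M)$ active steps are good. A regular step in
$w_j$ is not a switch, and so $\mu$ varies by only $O(M)$ while $w_j$ is
traversed. For large $C_0$ this is less than $m/3$, so that the good steps
of $w_j$ are either all active or all silent. If they are active for $J'$
of the blocks, then the number of active steps is $J'm+O(M)$. For large
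$C_0$ this forces $J'=1$.

Now $x$ is the ordered product of the $\G$-components of the active steps
and foreign letters. So it is the value of a word obtained from one $w_j$
by $O(M)$ insertions and omissions. Omitting a letter has the same effect
as inserting its inverse beside it. This proves b).
\end{proof}

\section{Finite diameter}

We keep $G=\G\times N$ and $\ell$ as in Section~2. Theorem~\ref{th:prog}
describes translates of $\ell$ only along $\G$. So we must first show that
an element with $L_\ell(f)\le1$ is almost supported on a bounded number of
cosets of $\G$. The generators $s\zeta$ were included for this purpose.

Let $\ell_0$ be the word-length on $N_0$ for the $N_0$-components of the
elements of $S$. For $x\in\G$, $u\in N_0$ and $j\in\Z$, put
$\omega_\pm(xu\zeta^j)=\ell_0(u)\pm j$. The following is a form of the
``geodesic cancellation'' of \cite{AK}.

\begin{lemma}\label{lem:omega}
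For every $f$ we have $\|[\omega_\pm,\pi_f]\|\le L_\ell(f)$.
\end{lemma}

\begin{proof}
No generator moves in both $N_0$ and $\langle\zeta\rangle$, so
$\ell(xu\zeta^j)\ge\ell_0(u)+|j|$. For given $x$ and $u$, equality holds
once $|j|$ is large: lift a geodesic for $u$, and correct its
$\G$-component with $|j|$ letters of the form $s\zeta^{\pm1}$. Thus on any
finite set $\omega_\pm$ agrees with $\ell(\,\cdot\,\zeta^{\pm n})-n$ for
large $n$. Now use \eqref{eq:right}.
\end{proof}

The next lemma is a relative version of theorem B of \cite{AK}, and is
proved by the same slicing argument.

\begin{lemma}\label{lem:transfer}
Let $\varphi$ be a homomorphism of $G$ onto an amenable group $K$. Let
$\omega$ be a real function on $K$ such that
$L_\omega(F)=\|[\omega,\lambda_F]\|$ is finite on $C_c(K)$ and is a
Lip-norm on $C_r^*(K)$, where $\lambda$ is the left regular
representation. Then for each $\e>0$ there is a finitely supported
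positive definite function $\chi$ on $K$, with $\chi(e)=1$, such that
\[
\|\pi_f-\pi_{(\chi\circ\varphi)f}\|\le\e\,\|[\omega\circ\varphi,\pi_f]\|
\quad\text{for all } f.
\]
\end{lemma}

\begin{proof}
Since $K$ is amenable, its trivial character is a weak-$*$ limit of states
given by such functions $\chi$. Since $L_\omega$ is a Lip-norm, we can
choose $\chi$ so that
$|\sum_u(1-\chi(u))F(u)|\le\e L_\omega(F)$ for all $F\in C_c(K)$.

Let $f_u$ be the restriction of $f$ to $\varphi^{-1}(u)$. Given unit
vectors $\xi$ and $\eta$, put $F(u)=\langle\pi_{f_u}\xi,\eta\rangle$. The
sum above is then
$\langle(\pi_f-\pi_{(\chi\circ\varphi)f})\xi,\eta\rangle$. Moreover
$L_\omega(F)$ is at most the norm of
$\sum_u\pi_{f_u}\otimes[\omega,\lambda_u]$, which is an operator over
$G\times K$. This operator is block diagonal for the partition of
$G\times K$ into the sets $\{(x,\varphi(xp)):x\in G\}$. On such a set it
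is $[\omega(\varphi(\,\cdot\,p)),\pi_f]$, and \eqref{eq:right} completes
the proof.
\end{proof}

For $p\in G$ let $\psi_p$ be the function $x\mapsto\ell(xp)$ on $\G$. For
an operator $X$ over $\G$ we set
\[
L^\G(X)=\sup_{p\in G}\|[\psi_p,X]\|.
\]
Given $f$ and $u,v\in N$, let $X_{u,v}$ be the block of $\pi_f$ going from
the coset $\G v$ to the coset $\G uv$, viewed as an operator over $\G$. If
$f_u$ is the restriction of $f$ to $\G u$, then $\pi_{f_u}$ is the
orthogonal sum of these blocks as $v$ varies, so
$\|\pi_{f_u}\|=\sup_v\|X_{u,v}\|$.

\begin{proposition}\label{prop:blocks}
\mbox{}
\begin{itemize}
\item[{\rm a)}] For each $\e>0$ there is a finitely supported positive
definite function $\chi$ on $N$, with $\chi(e)=1$, such that for all $f$
\[
\Big\|\pi_f-\sum_u\chi(u)\pi_{f_u}\Big\|\le\e L_\ell(f).
\]
\item[{\rm b)}] If $u\ne e$ then $\|X_{u,v}\|\le L_\ell(f)$.
\item[{\rm c)}] For all $u$ and $v$ we have
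$L^\G(X_{u,v})\le(1+\ell(u))L_\ell(f)$.
\end{itemize}
\end{proposition}

\begin{proof}
Take half the sum and half the difference of $\omega_+$ and $\omega_-$. We
see from Lemma~\ref{lem:omega} that the commutators of $\pi_f$ with
$\ell_0$ and with the coordinate $j$ have norm at most $L_\ell(f)$. Christ
and Rieffel \cite{CR} proved that every word-length on a finitely
generated nilpotent group gives a Lip-norm. So Lemma~\ref{lem:transfer}
applies to $(N_0,\ell_0)$. It also applies to $\Z$ with $\omega(j)=j$,
which gives the usual Lipschitz seminorm on the circle. Multiplication by
a normalized positive definite function is a contraction, so the product
of the two resulting functions, each chosen for $\e/2$, satisfies a).

If $u\ne e$, one of the functions $\omega_\pm(\,\cdot\,v^{-1})$ is $0$ on
$\G v$ and at least $1$ on $\G uv$. So b) follows from
Lemma~\ref{lem:sep}.

The corresponding block of $[\ell(\,\cdot\,v^{-1}p),\pi_f]$ has entries
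$(\ell(uxp)-\ell(zp))X_{u,v}(x,z)$. Since
$|\ell(uxp)-\ell(xp)|\le\ell(u)$, it differs from $[\psi_p,X_{u,v}]$ by at
most $\ell(u)\|X_{u,v}\|$ in norm. Together with b) this gives c).
\end{proof}

On taking $\G=H$ in the next theorem we obtain part a) of Main
Theorem~\ref{main}.

\begin{theorem}\label{th:diam}
There is a constant $C'$ such that $\|\pi_f\|\le C'L_\ell(f)$ whenever
$f(e)=0$. Thus the state space of $C_r^*(\G\times N,c)$ has diameter at
most $2C'$, for every $c$.
\end{theorem}

\begin{proof}
Let $Y$ and $Z$ be disjoint non-empty finite subsets of $\G$. Choose a
word for each element of $Y$, and apply Theorem~\ref{th:prog} with $M=0$.
We obtain $p$ such that $\psi_p=\Theta$ on $Y$ and $\psi_p\ge\Theta+1$ on
$Z$. By Lemma~\ref{lem:sep} and Proposition~\ref{prop:blocks}c we have
$\|1_ZX_{e,v}1_Y\|\le L_\ell(f)$. The diagonal of $X_{e,v}$ is zero. So
Lemma~\ref{lem:cut}, applied to partitions of finite sets into points,
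gives $\|X_{e,v}\|\le4L_\ell(f)$. Now use parts a) and b) of
Proposition~\ref{prop:blocks} with $\e=1$. We can take $C'$ to be $5$ plus
the number of points in the support of $\chi$.
\end{proof}

\section{Words which detect errors}

To gain a small factor from Lemma~\ref{lem:sep} we must use
Theorem~\ref{th:prog} with $M$ large, and then insertions can occur. One
insertion can change the value of a word by a very long element. In this
section we embed $H$ in a group for which we can control these changes.

Let $R=\F_2[t,t^{-1},(1+t)^{-1}]$, the ring of rational functions over
$\F_2$ with poles only at $0$, $1$ and $\infty$. Let $R_\rho$ be the
finite subspace of those whose poles all have order at most $\rho$. Put
\[
B=\bigoplus_{h\in H}R,\qquad Q=H\times\Z^2,\qquad \G=B\rtimes Q,
\]
where $(h,i,j)\in Q$ acts by translating the index on the left by $h$ and
multiplying by $t^i(1+t)^j$. Let $b\in B$ be the element $1$ of the
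summand with index $e$, and write $[v]=v\cdot b$ for $v\in Q$. The $[v]$'s
span $B$.

We give $Q$ the union of a finite symmetric generating set for $H$ and the
standard one for $\Z^2$. We denote its word-length by $|\cdot|$ and its
ball of radius $M$ by $Q(M)$. Let $\Sigma$ consist of these generators
together with $b$ and $e$. A word then describes a walk in $Q$ from the
identity, which adds $[v]$ to a running sum whenever $b$ is read at $v$.
The value of the word is the pair consisting of this sum and the endpoint.

Let $B_1(M)$ be the subgroup of those elements of $B$ which are supported
on the ball of radius $M$ in $H$, and whose coordinates have poles of
order at most $2M$ at $0$ and at $\infty$. Define $B_2(M)$ in the same way
using $1$ and $\infty$. Then
\begin{equation}\label{eq:B}
B_1(M)\cap B_2(M)\text{ is finite},\qquad
v\cdot B_\nu(M)\subseteq B_\nu(M+|v|).
\end{equation}

Every element of $R_\rho$ is a sum of monomials $t^i(1+t)^{-\lambda}$,
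however large $\lambda\ge\rho$ may be. The next lemma shows that for
suitable $\lambda$ a short sum of such monomials cannot contribute to an
element of $R_\rho$.

\begin{lemma}\label{lem:sparse}
Let $M$, $\rho\ge2M$ and $C_1$ be positive integers, and put
$\lambda_k=2^k-2\rho-1$. The following holds for all large $k$. Suppose
that $r\in R_\rho$ and
\[
r=r_1+\dots+r_l+(1+t)^{-\lambda_k}P,
\]
where $l\le M$, each $r_\alpha$ has the form $t^i(1+t)^{-j}$ with
$|i|\le M$ and $-M\le j\le\lambda_k$, and $P$ is a Laurent polynomial with
at most $C_1k$ terms. Then $r$ is the sum of some of the $r_\alpha$'s.
\end{lemma}

\begin{proof}
One of the $M+1$ intervals $(k^{2s},k^{2s+2}]$, for $1\le s\le M+1$,
contains none of the exponents $j$. Call it $(J,k^2J]$. Let $r'$ be the
sum of $r$ and those $r_\alpha$ for which $j\le J$. We must show that
$r'=0$. Its poles at $0$ and $\infty$ have order at most $\rho$, and for
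large $k$ its pole at $1$ has order at most $J$.

Expand $u=(1+t)^{-2\rho-1}r'$ as a Laurent series
$\sum_{n\ge-\rho}u_nt^n$. In characteristic $2$ we have
\[
(1+t^{2^k})u=(1+t)^{\lambda_k}r'=P+P',
\]
where $P'$ comes from the $r_\alpha$'s with $j>k^2J$. It is a Laurent
polynomial of degree less than $2^k-k^2J+M$. Therefore at most $C_1k$ of
the coefficients $u_n$ in the range
\[
2^k-k^2J+M\le n<2^k-\rho
\]
are non-zero.

Let $T$ be the least power of $2$ with $T\ge J+2\rho+1$. For large $k$ we
have $T\le4J$. Then $(1+t^T)u=(1+t)^{T-2\rho-1}r'$ is a Laurent polynomial
of degree less than $T$, so that $u_{n+T}=u_n$ for all $n\ge0$. For large
$k$ the range above consists of positive integers, and contains more than
$C_1k$ disjoint intervals of length $T$. On one of them $u_n$ vanishes,
and so $u_n=0$ for all $n\ge0$.

Thus $t^\rho u$ is a polynomial, and so $t^\rho r'$ is a polynomial
divisible by $(1+t)^{2\rho+1}$. Since its degree is at most $2\rho$, it is
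zero.
\end{proof}

We will spell elements of $\G$ using monomials with a pole of very high
order. The lemma will deal with inserted copies of $b$. An inserted
generator of $Q$ displaces all the rest of the walk, and we detect this by
adding a random element of $B$.

\begin{proposition}\label{prop:code}
Let $F\subseteq\G$ be finite, let $M\ge1$, and let $\nu\in\{1,2\}$. There
are $\gamma\in\G$ and words $w_y$ with value $y\gamma$, for $y\in F$,
having the following property. If $y,z\in F$, and if $z\gamma$ is the
value of a word obtained from $w_y$ by at most $M$ insertions, then
\[
zy^{-1}\in B_\nu(M)\times Q(M).
\]
\end{proposition}

\begin{proof}
The substitution $t\mapsto1+t$, combined with the interchange of the
coordinates of $\Z^2$, is an automorphism of $\G$. It preserves $\Sigma$
and interchanges $B_1(M)$ and $B_2(M)$. So we can assume that $\nu=1$.

Write $y=(\beta_y,v_y)$ and $v_y=(h_y,i_y,j_y)$. Choose $\rho\ge2M$ and a
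finite set $H_0\subseteq H$ so large that for all $y,z\in F$:
\begin{itemize}
\item[1)] $|i_y|,|j_y|\le\rho$ and $h_y^{-1}\in H_0$;
\item[2)] $v_y^{-1}\cdot\beta_y$ is supported on $H_0$ and has coordinates
in $R_\rho$;
\item[3)] the $B$-component of $zy^{-1}$ has coordinates in $R_\rho$.
\end{itemize}
Let $k$ be large. The constants below do not depend on $k$. Put
$\lambda=\lambda_k-\rho-M$ and
\[
W=H_0\times\{-\rho,\dots,\lambda+\rho\}\times\{-\lambda\}\subseteq Q.
\]
The elements $[v]$ for $v\in W$ are linearly independent. Their span
contains each $v_y^{-1}\cdot\beta_y$, because for $r\in R_\rho$ the
function $(1+t)^\lambda r$ is a Laurent polynomial with exponents between
$-\rho$ and $\lambda+\rho$. Choose $\beta$ uniformly at random in this
span, and put $\gamma=(\beta,(e,0,-\lambda))$. Then
\[
y\gamma=\Big(\sum_{v\in v_yW}\epsilon_v[v],\ v_y(e,0,-\lambda)\Big),
\]
where for each fixed $y$ the coefficients $\epsilon_v\in\F_2$ are
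independent and uniformly distributed.

The walk for $w_y$ begins with a \emph{descent} along the last axis, from
the identity to $(e,0,j_y-\lambda)$. After this its last coordinate never
changes. It runs through $v_yW$ one row at a time, where a row is the set
of points with a given $H$-coordinate. It starts with the row over $e$,
which exists by 1), and it makes no move in $H$ until that row is
finished. Once for each $v\in v_yW$ it reads $b$ or $e$, according as
$\epsilon_v$ is $1$ or $0$. Finally it goes to $v_y(e,0,-\lambda)$. We
choose the route independently of $\beta$, and with length at most a
constant times $2^k$.

By a \emph{pattern} for $y$ we mean a choice of at most $M$ letters and of
places in $w_y$ at which to insert them. There are at most $C_22^{kM}$
patterns. Fix one. When the original walk is at $v$, the altered walk is
at $g'v$ for a certain displacement $g'\in Q$. Initially $g'=e$, and
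inserting a generator $s$ of $Q$ at $v$ replaces $g'$ by $g'vsv^{-1}$. So
the displacement does not depend on $\beta$, it takes at most $M+1$
values, and its $\Z^2$-component always has length at most $M$. Until the
first row is finished $v$ is central in $Q$, and so during that time
$|g'|\le M$.

Let $g_v$ be the displacement when the letter for $\epsilon_v$ is read,
and let $g$ be the final displacement. The value of the altered word,
multiplied on the right by $(y\gamma)^{-1}$, is $(E,g)$, where
\begin{equation}\label{eq:error}
E=\sum_{v\in v_yW}\epsilon_v\big([g_vv]+[gv]\big)+E_0 .
\end{equation}
Here $E_0$ is the sum of the at most $M$ monomials produced by inserted
copies of $b$. It does not depend on $\beta$.

Call the pattern \emph{wild} if $g_v\ne g$ for more than $(M+1)^2|H_0|k$
points $v$. In that case at least $(M+1)k$ of these points lie in one row
and have the same $g_v$. The corresponding vectors $[g_vv]+[gv]$ are
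linearly independent. Indeed, for $g'\ne g$ the map
$r\mapsto g'\cdot r+g\cdot r$ is injective on each summand of $B$. This is
clear if $g'$ and $g$ have different $H$-components, and otherwise it
holds because $R$ is a domain. So for a wild pattern $E$ takes any given
value with probability at most $2^{-(M+1)k}$. For large $k$ we have
$|F|^2C_22^{kM}2^{-(M+1)k}<1$. We can therefore fix $\beta$ so that no
wild pattern for any $y\in F$ produces $z\gamma$ with $z\in F$.

Suppose now that a pattern for $y$ does produce $z\gamma$ with $z\in F$,
so that $zy^{-1}=(E,g)$. The pattern is not wild. For large $k$ the first
row has more than $(M+1)^2|H_0|k$ points, so $g_v=g$ for one of them.
Hence $|g|\le M$.

A copy of $b$ inserted during the descent contributes to \eqref{eq:error}
a monomial $t^i(1+t)^{-j}$ with $|i|\le M$ and $-M\le j\le\lambda_k$, in a
summand whose index has length at most $M$. After the terms with $g_v=g$
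are discarded, the number of other monomials is at most a constant times
$k$. Each of them has the form $t^i(1+t)^{j-\lambda_k}$ with
$0\le j\le2\rho+2M$. So in every summand they add up to
$(1+t)^{-\lambda_k}P$, where $P$ has at most $C_1k$ terms for a constant
$C_1$. In view of 3), Lemma~\ref{lem:sparse} applies to each coordinate of
$E$. It shows that $E$ is a sum of monomials coming from the descent, and
these lie in $B_1(M)$.
\end{proof}

\section{Word-length functions give Lip-norms when $H$ is exact}

Let $\G$ and $\Sigma$ be as in Section~4, and let $G=\G\times N$ and
$\ell$ be constructed from them as in Section~2. Let $C$ be the constant
of Theorem~\ref{th:prog}. We first combine the two constructions.

\begin{lemma}\label{lem:quasi}
Let $M\ge1$ be an integer, and let $\nu\in\{1,2\}$. Let $Y$ and $Z$ be
finite subsets of $\G$ such that $ZY^{-1}$ does not meet
$B_\nu(CM)\times Q(CM)$. Then $\|1_ZX1_Y\|\le L^\G(X)/M$ for every
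operator $X$ over $\G$.
\end{lemma}

\begin{proof}
We can assume that $Y$ is not empty. Apply Proposition~\ref{prop:code} to
$Y\cup Z$, with $CM$ in place of $M$. Then apply Theorem~\ref{th:prog} to
$\{w_y:y\in Y\}$. The function $\psi_{\gamma p}$ equals $\Theta$ on $Y$
and exceeds $\Theta+M$ on $Z$. Now use Lemma~\ref{lem:sep}.
\end{proof}

For the rest of this section we assume that $H$ is exact, so that $Q$ and
$\G$ are exact. The next lemma is the ``metric sparsification property'',
which is known to follow from exactness \cite{BNSWW}. We include the short
proof.

\begin{lemma}\label{lem:msp}
Given $M'\ge1$ and $\eta>0$, there is an integer $\rho$ with the following
property. For every finitely supported positive measure $\mu$ on $Q$ there
are sets $U_1,\dots,U_n$, each contained in a right translate of
$Q(\rho)$, such that $|v'v^{-1}|>M'$ whenever $v$ and $v'$ lie in
different $U_i$'s, and $\mu(Q\setminus\bigcup U_i)\le\eta\mu(Q)$.
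\end{lemma}

\begin{proof}
By exactness there are $\rho$ and probability measures $m_v$ supported on
$Q(\rho)v$ such that $\sum_{v'\in Q(M')v}\|m_v-m_{v'}\|_1\le\eta$ for all
$v$. For $u\in Q$ and $s>0$ put $U_{u,s}=\{v:m_v(u)>s\}$, which is
contained in $Q(\rho)u$. Write $\partial U=Q(M')U\setminus U$. Then
\[
\sum_u\int_0^\infty\mu(U_{u,s})\,ds=\mu(Q),\qquad
\sum_u\int_0^\infty\mu(\partial U_{u,s})\,ds\le\eta\mu(Q).
\]
So if $\mu\ne0$, some $U=U_{u,s}$ has $\mu(U)>0$ and
$\mu(\partial U)\le\eta\mu(U)$. Let $U_1$ be the intersection of $U$ with
the support of $\mu$. Delete $U\cup\partial U$ from the support of $\mu$,
and repeat until nothing is left.
\end{proof}

\begin{proposition}\label{prop:local}
For every $\e>0$ there is a finite set $F\subseteq\G$ such that
\[
\|X\|\le\e L^\G(X)+2\sup_{\gamma\in\G}\|1_{F\gamma}X1_{F\gamma}\|
\]
for every operator $X$ over $\G$.
\end{proposition}

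\begin{proof}
Choose an integer $M\ge24/\e$. Let $\rho$ be given by Lemma~\ref{lem:msp}
for $M'=CM$ and $\eta=1/128$. Put $B_0=B_1(M'+\rho)\cap B_2(M'+\rho)$ and
$F=Q(\rho)B_0$, where we view $B$ and $Q$ as subgroups of $\G$. By
\eqref{eq:B} the set $F$ is finite.

Choose finitely supported unit vectors $\xi$ and $\xi'$ with
$|\langle X\xi,\xi'\rangle|\ge\frac34\|X\|$. Apply Lemma~\ref{lem:msp} to
the image in $Q$ of the measure $\|\xi(x)\|^2+\|\xi'(x)\|^2$. Let $P_i$ be
the part of the union of the two supports which lies over $U_i$, and let
$P=\bigcup P_i$. Restriction to $P$ changes each of the two vectors by at
most $1/8$, and so $\|X\|\le2\|1_PX1_P\|$.

We now subdivide $P$ three times, using Lemma~\ref{lem:cut}. Each time its
hypothesis will be supplied by Lemma~\ref{lem:quasi}, so that the cost is
$4L^\G(X)/M$.

The first subdivision is into the $P_i$'s. For $y$ and $z$ in different
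pieces, the $Q$-component of $zy^{-1}$ lies outside $Q(M')$, as required.

Next fix $i$, and choose $u\in Q$ with $U_i\subseteq Q(\rho)u$. Each
$y\in P_i$ can be written uniquely as $y=v\beta u$ with $v\in Q(\rho)$ and
$\beta\in B$. If also $z=v'\beta'u$, then the $B$-component of $zy^{-1}$
is $v'\cdot(\beta+\beta')$. By \eqref{eq:B} this can lie in $B_\nu(M')$
only if $\beta+\beta'\in B_\nu(M'+\rho)$. We can therefore subdivide $P_i$
according to the class of $\beta$ modulo $B_1(M'+\rho)$, and then
subdivide each resulting piece according to the class of $\beta$ modulo
$B_2(M'+\rho)$.

On each final piece $\beta$ is constant modulo $B_0$, so the piece lies in
a right translate of $F$. We conclude that
\[
\|1_PX1_P\|\le12L^\G(X)/M+\sup_\gamma\|1_{F\gamma}X1_{F\gamma}\|. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:cm}
If $H$ is exact, then $\ell$ is completely metric.
\end{theorem}

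\begin{proof}
Let $\e>0$, and choose $\chi$ as in Proposition~\ref{prop:blocks}a. Let
$A$ be the sum of $1+\ell(u)$ over the support of $\chi$. Choose $F$ as in
Proposition~\ref{prop:local}, for $\e/A$. Since $\G$ is exact, it has a
local kernel $\kappa$ such that $|1-\kappa(x,z)|\le\e/(A|F|)$ whenever
$xz^{-1}\in FF^{-1}$.

Given $f$, consider $X'=X_{u,v}-\kappa\circ X_{u,v}$. By
Proposition~\ref{prop:blocks}c we have
$L^\G(X')\le2(1+\ell(u))L_\ell(f)$. The diagonal of $X'$ vanishes, and by
\eqref{eq:coef} its other entries over a set $F\gamma$ have norm at most
$\e L_\ell(f)/(A|F|)$. So its compression to $F\gamma$ has norm at most
$\e L_\ell(f)/A$. Proposition~\ref{prop:local} now gives
\[
\|X_{u,v}-\kappa\circ X_{u,v}\|\le4\e(1+\ell(u))L_\ell(f)/A .
\]
Define $\tilde\kappa(xv,zv')=\kappa(x,z)\chi(vv'^{-1})$ for $x,z\in\G$ and
$v,v'\in N$. This is a local kernel on $G$, and the blocks of
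$\tilde\kappa\circ\pi_f$ are $\chi(u)\,\kappa\circ X_{u,v}$. Take the
supremum over $v$ in the last estimate, and sum over the support of
$\chi$. Since $|\chi|\le1$, we obtain
\[
\Big\|\sum_u\chi(u)\pi_{f_u}-\tilde\kappa\circ\pi_f\Big\|\le4\e L_\ell(f).
\]
Hence $\|\pi_f-\tilde\kappa\circ\pi_f\|\le5\e L_\ell(f)$.
\end{proof}

By Proposition~\ref{prop:cm} it follows that $L_\ell$ is a Lip-norm for
every cocycle. The same proposition gives the converse: if $\ell$ is
completely metric then $G$ is exact, and so is its subgroup $H$. This
proves part b) of Main Theorem~\ref{main}.

\section{The lamplighter group}

Some preliminary enlargement of $H$, such as that of Section~4, cannot be
avoided. As in Klisse's example \cite{Kl}, the obstruction comes from a
lamplighter group. A path which has to pass many lamps can switch one more
at small cost, and no direct factor can prevent this. The following is
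part c) of Main Theorem~\ref{main}.

\begin{proposition}
Let $H=(\Z/2\Z)\wr\Z^2$, let $K$ be finitely generated, and let $\ell$ be
any word-length on $G=H\times K$. Then $L_\ell$ is not a Lip-norm on
$C_r^*(G)$.
\end{proposition}

\begin{proof}
Let $z_a$ be the element which switches the lamp at $a\in\Z^2$, and let
$\Omega(x)\subseteq\Z^2$ be the set of lamps lit in $x\in G$. For $a\ne0$
let $r_a(x)\ge1$ be the Euclidean distance from $a$ to
$(\Omega(x)\cup\{0\})\setminus\{a\}$. The constants below depend only on
the generating set.

Let $a'\in\Omega(x)\cup\{0\}$. Any geodesic spelling of $x$ has an initial
segment $u$ whose image $a''$ in $\Z^2$ is within a constant distance of
$a'$. Inserting a spelling of $u^{-1}z_au=z_{a-a''}$ after $u$ produces
$z_ax$. Since also $r_a(z_ax)=r_a(x)$, we obtain
\[
|\ell(z_ax)-\ell(x)|\le C_1r_a(x).
\]

Let $I_n=\{1,\dots,n\}^2$ and $f_n=n^{-2}\sum_{a\in I_n}\delta_{z_a}$. For
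fixed $x$, the open discs of radius $r_a(x)/2$ about the points
$a\in\Omega(x)\cap I_n$ are disjoint, and they lie within distance $3n$ of
the origin. Hence the sum of $r_a(x)^2$ over these points is at most
$36n^2$.

Now $[\ell,\pi_{f_n}]=V-V^*$, where
\[
(V\xi)(x)=n^{-2}\sum_{a\in\Omega(x)\cap I_n}(\ell(x)-\ell(z_ax))\,\xi(z_ax).
\]
By the Cauchy--Schwarz inequality,
\[
|(V\xi)(x)|^2\le36C_1^2n^{-2}\sum_{a\in I_n}|\xi(z_ax)|^2 .
\]
On summing over $x$ we find that $\|V\|\le6C_1$, so that
$L_\ell(f_n)\le12C_1$.

The elements $z_a$ for $a\in I_n$ generate a finite group, and so
$\|\pi_{f_n}\|=1$. But $f_n(e)=0$ and $\|\pi_{f_n}\delta_e\|=1/n$. Since
$\delta_e$ is separating for $C_r^*(G)$, no subsequence of
$\{\pi_{f_n}\}$ converges in norm. Thus the set \eqref{eq:ball} is not
totally bounded.
\end{proof}

With $K=N$ and the generating set of Section~2, we obtain a state space
which has finite diameter but is not compact for Connes' metric.

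We remark that our examples do not rely on amenability of the action on
the metric boundary, which is the subject of Question 3.4 of \cite{R}. The
proof of Lemma~\ref{lem:omega} shows that $\zeta^n$ converges to a
boundary point fixed by $\G$. So if $H$ is exact but not amenable, then
$\ell$ is completely metric although the boundary action is not amenable.

Our arguments use the factor $N$ in an essential way, both to carry the
programs and because the theorem of Christ and Rieffel applies to it. We
do not know whether it is needed for the conclusion of part a).

\begin{question}
Does every finitely generated group have a finite generating set for which
the state space has finite diameter? Which exact groups $H$ have a
completely metric word-length on $H\times N$? Do the irreducible lattices
of higher rank have one?
\end{question}

\end{document}
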